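# Mixing times of direction-sweep Markov chains with and without overrelaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direction-sweep Markov-chain Monte Carlo turns the direction of its moves by a fixed angle $\delta$ at each step. Its mixing times for a two-dimensional dipole have so far been obtained by simulation. We determine them rigorously for a dipole whose length lies between $1$ and $\sqrt{1+\varepsilon^2}$, in the stiff limit $\varepsilon\to0$. With heat-bath moves, random directions and sweeps with $\varepsilon^2\ll\delta\ll\varepsilon$ both mix in a time proportional to $\varepsilon^{-3}$. We compute both prefactors and find that the sweep is faster by exactly $8/5$. No sequence of directions chosen independently of the configuration improves the exponent. We then combine the sweep with reflections through the midpoint of the accessible segment, and prove that the mixing time drops to order $\varepsilon^{-2}$. Neither ingredient achieves this alone. Up to a logarithm, the new mixing time is optimal among all algorithms that move within accessible segments along configuration-independent directions.

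## 1. Introduction

The order in which a Markov-chain Monte Carlo (MCMC) algorithm performs its moves affects its speed, even when every move preserves the target distribution. Deterministic sweeps through the particles go back to the beginnings of the method [1]. They can be viewed as non-reversible lifted chains [2, 3], a family that also contains event-chain Monte Carlo (ECMC) [4]. For any such scheme, one wants to know whether it changes the scaling of the mixing time or only its prefactor.

Qin, Höllmer and Krauth [5] studied sweeps through the *directions* of the moves. For a flexible dipole that equilibrates along each direction in turn, they proved global balance and described the trajectories in terms of excursions and zigzags. Their simulations showed shorter mixing times than with random directions. They also suggested a diverging advantage over moves along two fixed axes as the dipole stiffens. Later work benchmarked ECMC variants for many dipoles [6] and introduced explicit rotational flows [7]. To our knowledge, no mixing-time asymptotics have been proved for the model of [5].

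For heat-bath (Gibbs) updates in general, the spectral gap per update of a sweep is at most twice that of a random scan. This factor appears for Gaussian targets in [8], and Kwon [9] derives it in general and relates it to inequalities for products of projections [10]. Such a bound does not say what a given sweep actually gains. Larger gains are known from overrelaxation [11, 12], which has been analysed mainly for Gaussian targets [9, 13]. For these targets, adding momentum to a random scan was recently shown to give no acceleration [14]. Alternating overrelaxation with heat-bath moves is standard [13], and the midpoint reflection used below appears in Neal's overrelaxed slice sampler [15].

In this paper, we obtain three results for the stiff dipole. First, we find the limiting total-variation profile, from the worst starting point, for random directions and for the slow sweep of [5]. The mixing times are of order $\varepsilon^{-3}$ and their ratio tends to $8/5$. Second, we construct an overrelaxed sweep that mixes in order $\varepsilon^{-2}$ steps, at the same cost per step. Its speedup over every algorithm of [5], whatever the angle increment, thus diverges at least as $1/\varepsilon$. Third, we prove lower bounds showing that heat-bath moves and independent random directions each force order $\varepsilon^{-3}$, and that the exponent $2$ is optimal.

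Section 2 recalls the model, and section 3 defines the algorithms. Section 4 analyses the trajectories at finite $\delta$. Section 5 states and proves the mixing-time results, and section 6 concludes.

## 2. Dipole model

As in [5], the separation $\mathbf x=(\rho,\theta)$ of the two atoms is uniformly distributed on the ring $\Omega=\{1<\rho<\eta\}$. We call this distribution $\mu$ and set $\varepsilon=\sqrt{\eta^2-1}$, so that $\Omega$ has area $\pi\varepsilon^2$. Along trajectories, angles are rolled out onto the real line. Throughout, $\varepsilon$ is sufficiently small, $c$ and $C$ denote positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

For a direction $\phi$, let

$$\alpha=\phi+\frac\pi2-\theta,\qquad \lambda=\rho\cos\alpha,\qquad s=\rho\sin\alpha. \tag{1}$$

The line through $\mathbf x$ in direction $\phi$ has impact parameter $\lambda$, and $s$ is the coordinate along it. The *segment* of $\mathbf x$ is the connected part of this line in $\Omega$ that contains $\mathbf x$. Write $b=\sqrt{\eta^2-\lambda^2}$ and, for $|\lambda|\le1$, $a=\sqrt{1-\lambda^2}$.

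- For $|\lambda|>1$, we have a *cap segment* $|s|<b$, with $b<\varepsilon$.
- For $|\lambda|\le1$, we have one of two *side segments* $a<|s|<b$, with $b\ge\varepsilon$. Its length is $\varepsilon^2/(a+b)\le\varepsilon$.

Since $|\sin\alpha|\le b$, the length $\ell$ of the segment always satisfies

$$\ell\le 2\min\left(\varepsilon,\ \varepsilon^2/|\sin\alpha|\right). \tag{2}$$

On a segment, $|d\theta/ds|=|\lambda|/\rho^2\le1$, so that $\theta$ varies by at most $\ell$.

Let $v$ be the $\mu$-average of the variance of $\theta$ over the segment. This variance lies between $\lambda^2\ell^2/(12\eta^4)$ and $\lambda^2\ell^2/12$, and segments carry the weight $\ell\,d\lambda/(\pi\varepsilon^2)$. With $\lambda^2=1+\varepsilon^2h$, dominated convergence gives

$$\frac v{\varepsilon^3}\to\frac1{12\pi}\left[\int_0^18(1-h)^{3/2}dh+2\int_{-\infty}^0\left(\sqrt{1-h}-\sqrt{-h}\right)^3dh\right]=\frac1{12\pi}\left[\frac{16}5+\frac45\right]=\frac1{3\pi}. \tag{3}$$

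## 3. Direction-sweep MCMC and overrelaxation

A *segment move* $M_\phi$ is a Markov kernel that keeps $\mathbf x$ on its segment and preserves the uniform distribution on each segment. It need not be reversible. Every segment move satisfies global balance for $\mu$ and is a contraction of $L^2(\mu)$.

The *heat-bath move* $P_\phi$, used in [5], draws a uniform point of the segment. The *flip* $F_\phi$ reflects $\mathbf x$ through the midpoint of the segment. Both are self-adjoint, and both require only the two endpoints of the segment. As $P_\phi f$ is constant on segments, every segment move obeys

$$M_\phi P_\phi=P_\phi. \tag{4}$$

One time step takes $\mathbf x_t$ to $\mathbf x_{t+1}$ by a segment move in direction $\phi_t$. The *schedule* $(\phi_t)$ may be deterministic or random. It is always independent of $\mathbf x_0$ and of the random numbers used in the moves. We single out three algorithms.

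- **Random directions.** Heat-bath moves with independent uniform $\phi_t$. This is the random continuous MCMC of [5], a version of hit-and-run [16].
- **Slow sweep.** Heat-bath moves with $\phi_t=\phi_0+t\delta$, where $\delta/\varepsilon\to0$ and $\delta/\varepsilon^2\to\infty$.
- **Overrelaxed sweep.** The schedule is $\phi_t=\phi_0+t\delta$, with any $\delta\in[\varepsilon/20,\varepsilon/10]$. Each step is, independently, a heat-bath move with probability $\delta$ and a flip otherwise.

No arithmetic condition is imposed on $\delta/\pi$.

## 4. Equilibrium properties

We consider a sweep with $\kappa:=\delta/\varepsilon\le1/10$. In terms of the rolled-out angle $\alpha$, the caps and the sides are

$$\Gamma_j=\{|\alpha-j\pi|<\pi/2,\ |\lambda|>1\},\qquad \Sigma_j=\{j\pi<\alpha<(j+1)\pi,\ |\lambda|\le1\}. \tag{5}$$

In $\Gamma_j$, we have $|\alpha-j\pi|<\psi_c:=\arctan\varepsilon$. A move stays in its region. The subsequent increment of the direction sends $\alpha$ to $\alpha+\delta$ at fixed $\rho$, so that

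$$\lambda'=\lambda\cos\delta-s\sin\delta. \tag{6}$$

The regions are therefore visited in the order $\Gamma_j,\Sigma_j,\Gamma_{j+1},\dots$, except that a cap may be skipped. Following [5], we call a stay in a cap an *excursion* and a stay in a side a *zigzag*. Regions of the same kind are equivalent under half turns.

### 4.1. Excursions ($|\lambda|>1$)

Near $\Gamma_0$, write $\lambda=\eta\cos\psi$, so that the cap corresponds to $\psi<\psi_c$. Since $|s|<\eta\sin\psi$, equation (6) gives $|\psi'-\psi|\le\delta$. An excursion that follows a zigzag thus starts in

$$J=[\psi_c-\delta,\psi_c).$$

For the rest of this subsection, all moves are heat-bath moves. Then $s$ is uniform, and $\cos\psi'$ is uniform between $\cos(\psi+\delta)$ and $\cos(\psi-\delta)$. The exact transition density is

$$k(\psi,\psi')=\frac{\sin\psi'}{2\sin\psi\,\sin\delta},\qquad|\psi-\delta|<\psi'<\psi+\delta. \tag{7}$$

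It replaces the Langevin description of [5] at finite $\delta$. In particular,

$$k\ge\frac1{4\delta}\quad\text{on }J\times J. \tag{8}$$

Let $T$ be the number of steps until $\psi\ge\psi_c$. As $\mathbb E(\cos\psi'|\psi)=\cos\psi\cos\delta$, optional stopping yields

$$(1-\cos\delta)\,\mathbb E_\psi\sum_{t<T}\cos\psi_t=\cos\psi-\mathbb E_\psi\cos\psi_T.$$

Here $\psi_c\le\psi_T\le\psi_c+\delta$, and hence

$$\mathbb E_\psi T=\frac{\psi_c^2-\psi^2}{\delta^2}\left(1+O(\varepsilon^2)\right)+O(1/\kappa). \tag{9}$$

This is $O(\kappa^{-2})$ everywhere and $O(\kappa^{-1})$ on $J$. We apply the Markov property successively to $T^n\le n!\sum_{t_1\le\dots\le t_n}\mathbf 1\{t_n<T\}$ and obtain

$$\mathbb E_\psi T^n\le C\kappa^{1-2n}\qquad(\psi\in J,\ 1\le n\le4). \tag{10}$$

We also need two estimates on long excursions, for $\kappa\to0$. Let $\sigma$ be the first time at which $\psi\le\psi_m:=\psi_c/2$. By (7), $\mathbb E(\cot\psi'|\psi)=\cot\psi$ for $\psi\ge\delta$. Stopping at $\min(\sigma,T)$ gives

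$$\cot\psi\le\mathbb P_\psi(\sigma<T)\cot(\psi_m-\delta)+\cot\psi_c.$$

Thus $\mathbb P_\psi(\sigma<T)\ge c(\psi_c-\psi)/\varepsilon$. For a uniform start in $J$,

$$\mathbb P(\sigma<T)\ge c\kappa. \tag{11}$$

Next, let $L=\lfloor\gamma\kappa^{-2}\rfloor$ and $I=\{|\psi-\psi_m|\le\delta\sqrt L\}$, where $\gamma$ is a constant small enough that $\delta\sqrt L\le\psi_m/4$. We claim that, from any start within $\delta$ of $\psi_m$,

$$\mathbb P(T>n,\ \psi_n\in\cdot\,)\ge c\,\mathrm{Unif}(I)\qquad(L\le n<2L). \tag{12}$$

Consider paths confined to $|\psi-\psi_m|<\psi_m/2$ and ending in $I$. The sines in (7) telescope, so their weight is at least half that of a random walk with steps uniform on $(-\delta,\delta)$. By the local limit theorem [17], the unconstrained walk has density at least $c_0/(\delta\sqrt L)$ on $I$, with $c_0$ independent of $\gamma$.

A symmetric unimodal density is at most $1/(2|z|)$ at distance $|z|$ from its centre. By the Markov property at the first exit, paths that violate the constraint therefore contribute a density of at most $2/\psi_m$ on $I$. For small $\gamma$, this is less than $c_0/(2\delta\sqrt L)$, which proves (12).

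### 4.2. Zigzags ($|\lambda|\le1$)

For arbitrary segment moves, zigzags obey a deterministic bound:

$$\theta\text{ stays in an interval of length }2\varepsilon\text{ during a zigzag.} \tag{13}$$

Indeed, in $\Sigma_0$ each increment decreases $\lambda$. Each segment runs from $\rho=1$ to $\rho=\eta$, with

$$\frac{d\theta}{d\rho}=-\frac{\lambda}{\rho\sqrt{\rho^2-\lambda^2}},$$

whose modulus grows with $|\lambda|$. Two successive segments share a point. If their impact parameters have the same sign, the $\theta$-range of the one with smaller $|\lambda|$ is thus contained in that of the other. The ranges are nested and shrinking while $\lambda\ge0$, and nested and growing afterwards. Their union is therefore the union of the first and the last range. It is connected, and each of the two has length at most $\varepsilon$. This proves (13).

Now consider the approach to $\Gamma_0$ from $\Sigma_{-1}$, where $s<0$. Skipping the cap requires $\alpha\ge-\delta$ before the increment, and hence $\lambda\ge\cos\delta$. On a segment with $\lambda\ge\cos\delta$, equation (6) gives $\lambda'>1$ whenever $|s|>\sin\delta$. Therefore

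$$\text{a cap can be skipped only from a point with }|s|\le\delta. \tag{14}$$

On the first such segment, a heat-bath move yields $|s|\le\delta$ with probability at most $\delta/b\le\kappa$. With heat-bath moves, each cap is thus entered with conditional probability at least $1-\kappa$.

### 4.3. Interplay of excursions and zigzags

A *pass* consists of an excursion of $T\ge0$ steps and the following zigzag. During the excursion $\alpha$ changes by $O(\varepsilon)$, and during the zigzag $\theta$ does. For arbitrary segment moves, a pass therefore has

$$\text{rotation }\ \delta T+O(\varepsilon),\qquad\text{duration }\ T+\frac{\pi+O(\varepsilon)}\delta. \tag{15}$$

Over any part of a pass, the rotation is likewise $\delta$ times the number of cap steps, up to $O(\varepsilon)$.

We now specialize to the slow sweep. Its successive segments, seen in the coordinates $(\rho,\alpha)$, form a homogeneous Markov chain. By (8), the first step of an excursion can be implemented by drawing $\psi'$ uniformly from $J$ with probability $1/4$, and from a residual distribution otherwise. We call the first outcome a *renewal*; this is Nummelin's splitting [18]. Renewals cut the trajectory into independent, identically distributed cycles. Each new cap produces a renewal with conditional probability at least $(1-\kappa)/4\ge1/5$.

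Suppose that a cycle lasts $N$ steps and advances the cap index by $W$, and put $\Delta=\delta N-\pi W$. Between any two renewals, $\theta$ changes by the sum of the intervening $\Delta$, up to a single error $O(\varepsilon)$. Let $T_1,\dots,T_W$ be the excursion times of the cycle, with $T_1$ counted from the renewal. By (15),

$$\Delta=\sum_{j\le W}\left(\delta T_j+O(\varepsilon)\right).$$

We have $\mathbb P(W\ge j)\le(4/5)^{j-1}$, and the event $\{W\ge j-1\}$ is decided before the $j$th excursion begins. Equation (10) then gives, for $n\le4$ and $i<j$,

$$\mathbb E(T_j^n;W\ge j)\le C\kappa^{1-2n}(4/5)^j,\qquad \mathbb E(T_iT_j;W\ge j)\le C\kappa^{-2}(4/5)^j.$$

With the Minkowski and Cauchy–Schwarz inequalities, and $\kappa^{-3}\le\delta^{-2}$, it follows that

$$\mathbb E\Delta^2=\delta^2\,\mathbb E\sum_{j\le W}T_j^2+O(\varepsilon^2\kappa^{-1/2}),\qquad\mathbb E\Delta^4\le\frac{C\varepsilon^4}{\kappa^3},\qquad\mathbb EN\asymp\frac1\delta,\qquad\mathbb EN^2\le\frac C{\delta^2}. \tag{16}$$

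The fourth-moment bound also holds for the largest rotation within a cycle.

Stationarity now fixes the first two moments of $\Delta$. By the law of large numbers, $\theta_t/t\to\mathbb E\Delta/\mathbb EN$ almost surely. The increments of $\theta$ are bounded and have mean zero in equilibrium, so that $\mathbb E\Delta=0$.

For the variance, we use the cycle formula: the expected sum of a bounded function over a cycle equals $\mathbb EN$ times its stationary mean [19]. We apply it to the function that equals $\mathbb E_\psi T$ on cap segments and vanishes on side segments. Since $\mathbb E_\psi T$ is the expected remaining time of the current excursion, the expected cycle sum is

$$\mathbb E\sum_{j\le W}\frac{T_j(T_j+1)}2+O(1/\kappa)=\frac12\,\mathbb E\sum_{j\le W}T_j^2+O(1/\kappa).$$

The error on the left comes from the cap step that ends the cycle. The two caps together carry the weight $4\eta^2\sin^2\psi\,d\psi/(\pi\varepsilon^2)$. By (9), the stationary mean is asymptotic to

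$$\int_0^\varepsilon\frac{4\psi^2}{\pi\varepsilon^2}\,\frac{\varepsilon^2-\psi^2}{\delta^2}\,d\psi=\frac{8\varepsilon^3}{15\pi\delta^2}.$$

Hence $\mathbb E\sum_{j\le W} T_j^2\asymp\kappa^{-3}$, all error terms are negligible, and

$$\frac{\mathbb E\Delta^2}{2\,\mathbb EN}\sim D_{\rm sweep}:=\frac{8\varepsilon^3}{15\pi}. \tag{17}$$

Fix $\tau>0$ and let $t=\lfloor\tau/D_{\rm sweep}\rfloor$. We conclude that, uniformly in the starting point,

$$\theta_t-\theta_0\ \Rightarrow\ \mathcal N(0,2\tau). \tag{18}$$

To see this, let $n=t/\mathbb EN\asymp\tau\kappa/\varepsilon^2$, which diverges. By (9) and (15), the stretch before the first renewal has mean duration $O(\kappa^{-2}+\delta^{-1})=o(t)$ and mean absolute rotation $O(\varepsilon^2/\delta)=o(1)$. By (16) and Chebyshev's inequality, $n(1+o(1))$ cycles are completed by time $t$, in probability. Moreover,

$$n\,\mathbb E\Delta^2\to2\tau,\qquad n\,\mathbb E\Delta^4\le C\tau(\varepsilon^2/\delta)^2\to0.$$

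Lyapunov's central limit theorem thus applies to the first $\lfloor n\rfloor$ cycles. Kolmogorov's maximal inequality controls the $o(n)$ surplus or missing cycles. The largest rotation within any of the first $2n$ cycles vanishes in probability by the fourth-moment bound, which takes care of the last, incomplete cycle.

## 5. Approach to equilibrium

We measure convergence by the total variation distance of the full position $(\rho,\theta)$ from the worst start:

$$d(t)=\sup_{\mathbf x_0}\|\mathbb P_{\mathbf x_0}(\mathbf x_t\in\cdot\,)-\mu\|_{\rm TV},\qquad t_{\rm mix}=\min\{t:d(t)\le1/4\}. \tag{19}$$

The corresponding distance for diffusion on the circle is

$$G(\tau)=\frac1{4\pi}\int_{-\pi}^{\pi}|g_\tau(\theta)-1|\,d\theta,\qquad g_\tau(\theta)=1+2\sum_{n\ge1}e^{-n^2\tau}\cos n\theta. \tag{20}$$

It is continuous and strictly decreasing, and equals $1/4$ at $\tau_*\approx0.94$. Our results, for $\varepsilon\to0$, are as follows.

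**Heat-bath mixing times.** Let $D=\varepsilon^3/(3\pi)$ for random directions and $D=8\varepsilon^3/(15\pi)$ for the slow sweep. In both cases, $d(\lfloor\tau/D\rfloor)\to G(\tau)$ for every $\tau>0$. Consequently,

$$t_{\rm mix}^{\rm random}\sim\frac{3\pi\tau_*}{\varepsilon^3},\qquad t_{\rm mix}^{\rm sweep}\sim\frac{15\pi\tau_*}{8\varepsilon^3},\qquad\frac{t_{\rm mix}^{\rm random}}{t_{\rm mix}^{\rm sweep}}\to\frac85. \tag{21}$$

**Overrelaxed mixing time.** The overrelaxed sweep satisfies

$$c\,\varepsilon^{-2}\le t_{\rm mix}\le C\,\varepsilon^{-2}. \tag{22}$$

**Lower bounds.** Entire classes of algorithms obey the following bounds.

| | Segment moves | Schedule | $t_{\rm mix}$ is at least |
|---|---|---|---|
| (a) | heat bath | arbitrary | $(27\pi^3/256-o(1))\,\varepsilon^{-3}$ |
| (b) | heat bath | arbitrary, among $n\ge2$ equally spaced directions | $c\,\varepsilon^{-4}/n$ |
| (c) | arbitrary | independent, identically distributed | $(3\pi/4-o(1))\,\varepsilon^{-3}$ |
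| (d) | arbitrary | sweep with $\delta\le\varepsilon/10$ | $c/(\varepsilon\delta)$ |
| (e) | arbitrary | arbitrary | $c\,\varepsilon^{-2}/\log(1/\varepsilon)$ |

By (a) and (21), no heat-bath schedule gains more than a factor of about $2.7$ over random directions. Bound (b) and (21) prove the diverging speedup over $\delta=\pi/2$ suggested in [5]. Bound (d) shows that the order $\varepsilon^{-3}$ is lost for $\delta\ll\varepsilon^2$.

### 5.1. Lower bounds

If $d(t)\le1/4$, then $\mathbb P(|\theta_t-\theta_0|>z)\ge3/4-z/\pi$ from every start. Integrating over $z$, and taking $\mathbf x_0\sim\mu$, we find

$$\mathbb E|\theta_t-\theta_0|\ge\frac{9\pi}{32},\qquad\mathbb E(\theta_t-\theta_0)^2\ge\frac{9\pi^2}{64}. \tag{23}$$

*Proof of (a).* We use a forward–backward martingale decomposition in the manner of Lyons and Zheng [20]. Condition on the schedule, and let $\bar\theta_i$ be the mean of $\theta$ over the $i$th segment. Then

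$$\theta_t-\theta_0=\sum_{i<t}(\theta_{i+1}-\bar\theta_i)-\sum_{i<t}(\theta_i-\bar\theta_i).$$

Given $\mathbf x_0,\dots,\mathbf x_i$, the point $\mathbf x_{i+1}$ is uniform on the $i$th segment. Given $\mathbf x_{i+1},\dots,\mathbf x_t$, so is $\mathbf x_i$. Each sum therefore has orthogonal terms of variance $v$, and $\mathbb E(\theta_t-\theta_0)^2\le4vt$. Now combine (3) and (23).

*Proof of (b).* The directions are tangent to the ring at angles $\theta$ spaced by $\pi/n$. Let $g(\theta)$ equal the nearest such angle when $\theta$ is within $\pi/(4n)$ of it, and interpolate with slope $2$ in between. Then $|g(\theta)-\theta|\le\pi/8$. By (23), $g(\theta_t)-g(\theta_0)$ has root mean square at least $\pi/8$.

If $\varepsilon\le\pi/(16n)$, a segment on which $g$ varies has $|\sin\alpha|\ge\sin(\pi/8n)$ throughout. Since $\alpha$ is uniform under $\mu$, equation (2) bounds the mean variance of $g$ over segments by $Cn\varepsilon^4$. The argument for (a), applied to $g(\theta)$, gives (b). For larger $n$, (b) follows from (a).

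*Proof of (c).* Let $f=e^{i\theta}$, $K=\mathbb E_\phi M_\phi$ and $\bar f=\mathbb E_\phi P_\phi f$, with norms taken in $L^2(\mu)$. Since $\|P_\phi f-f\|^2\le v$, both $\|f-\bar f\|^2$ and $\mathbb E_\phi\|P_\phi f-\bar f\|^2$ are at most $v$. By (4), any function $g$ satisfies

$$\|Kg-\bar f\|^2=\|\mathbb E_\phi M_\phi(g-P_\phi f)\|^2\le\mathbb E_\phi\|g-P_\phi f\|^2\le\|g-\bar f\|^2+v.$$

Iteration gives $\|K^tf-f\|\le\sqrt v\,(1+\sqrt{t+1})$. If $d(t)\le1/4$, then $|K^tf|\le1/2$ everywhere, and the left-hand side is at least $1/2$. The claim follows from (3).

*Proof of (d) and (e).* A sweep makes $O(1+\delta t)$ passes in time $t$, and the caps have $\mu$-measure $O(\varepsilon)$. By (15), $\mathbb E|\theta_t-\theta_0|\le C\varepsilon(1+\delta t)$. For an arbitrary schedule, (2) gives

$$\mathbb E|\theta_t-\theta_0|\le t\int\ell\,d\mu\le Ct\,\varepsilon^2\log(1/\varepsilon).$$

Both bounds now follow from (23).

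### 5.2. Mixing times for heat-bath moves

Fix $\tau>0$, and let $Q$ be the kernel of the first $t=\lfloor\tau/D\rfloor$ steps. A central limit theorem alone does not control total variation, so we establish two properties.

1. $\theta_t-\theta_0\Rightarrow\mathcal N(0,2\tau)$, uniformly in the start.
2. For fixed $\omega\in(0,1]$, and uniformly over points with $|\theta-\theta'|\le\omega$ and arbitrary radii,

$$\|Q(\mathbf x,\cdot)-Q(\mathbf x',\cdot)\|_{\rm TV}\le C\omega/\sqrt\tau+o(1). \tag{24}$$

Property 2 then also holds for the adjoint $Q^*$. For random directions $Q^*=Q$, and for the sweep $Q^*$ is a mirror-image sweep.

*These properties imply (21).* By rotation, assume $\theta_0=0$. Replace the starting point by the uniform distribution on the sector $|\theta|\le\omega$, whose density with respect to $\mu$ we call $f$. By (24), this changes the law at time $t$ by at most $C\omega/\sqrt\tau+o(1)$.

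The new law has density $Q^*f$. As $0\le f\le\pi/\omega$, equation (24) for $Q^*$ shows that $Q^*f$ varies by at most $C\omega'/(\omega\sqrt\tau)+o(1)$ over any sector of width $\omega'$. By property 1, its sector averages converge to those of $g_\tau$ smoothed over $[-\omega,\omega]$. As $\omega'$ is arbitrary, $Q^*f$ converges uniformly to this smoothed function. Letting $\omega\to0$ gives $d(t)\to G(\tau)$. Since $d$ is non-increasing, (21) follows.

*Slow sweep.* Property 1 is (18). For property 2, first run two independent copies from $\mathbf x$ and $\mathbf x'$. In each cap ahead of both, they both renew with conditional probability at least $1/25$. After a number of passes with a geometric tail, they thus renew in the same cap $\Gamma_j$, at times $t_1$ and $t_1'$. In probability, these times are $o(t)$, and each copy has rotated by $o(1)$. As $\alpha=j\pi+O(\varepsilon)$ at both renewals, (1) gives

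$$\delta\,|t_1-t_1'|\le\omega+o(1). \tag{25}$$

The durations of long excursions absorb this delay. Let $V$ be an independent uniform variable on $\{L,\dots,2L-1\}$. By (11) and (12), we can split off from each cycle an event of probability $c\kappa$, independent of $V$, on which the first excursion is still in progress at time $\sigma+V$ with $\psi$ drawn afresh from $\mathrm{Unif}(I)$. On this event, $V$ is independent of $(N-V,W)$.

Consider the next $\lfloor t/(2\mathbb EN)\rfloor$ cycles. With probability tending to one, they end before time $t$, and the number $m$ of split-off events among them is at least $c\tau\kappa^2/\varepsilon^2$, which diverges. Their total duration then contains an independent sum of $m$ copies of $V$. This sum is unimodal, with maximal probability at most

$$\frac{C}{L\sqrt m}\le\frac{C\delta}{\sqrt\tau}.$$

A unit shift changes a unimodal law on the integers, in total variation, by its maximal probability. By (25), we can therefore couple $(t_1+\sum N,\sum W)$ to its counterpart for the second copy, with failure probability at most $C\omega/\sqrt\tau+o(1)$. On success, both copies renew at the same time in the same cap, and we continue them identically. This proves (24).

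*Random directions.* The one-step density at a point $\mathbf y$ that can be joined to $\mathbf x$ by a straight line within $\Omega$ is

$$\frac1{\pi\ell\,|\mathbf x-\mathbf y|}\ge\frac1{4\pi\varepsilon^2}.$$

This applies to all $\mathbf y=(\rho',\theta')$ with $\rho'^2\ge1+\varepsilon^2/2$ and $|\theta'-\theta|\le\varepsilon/2$, because they lie with $\mathbf x$ in the half-plane $\rho'\cos(\theta'-\theta)>1$. Each step can thus be implemented so that, with probability $p=\varepsilon/(16\pi)$, it is a *refreshment*. A refreshment draws $\rho'$ from a fixed law and adds to $\theta$ an independent uniform variable on $[-\varepsilon/2,\varepsilon/2]$.

By mirror symmetry, $\theta_t$ is a martingale, with increments bounded by $2\varepsilon$. The conditional variance of an increment depends only on $\rho_t$, is $O(\varepsilon^3)$ by (2), and has equilibrium mean $2v$. The chain $\rho_t$ forgets its past with probability $p$ per step. The sum of the conditional variances therefore has mean $2vt+O(\varepsilon^3/p)\to2\tau$ and variance $O(t\varepsilon^6/p)\to0$. A martingale with uniformly vanishing increments whose summed conditional variances converge in probability to a constant is asymptotically Gaussian [21]. This is property 1.

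For property 2, let two copies share their refreshments. The first occurs after a mean time $1/p$, during which both rotate by $o(1)$ in probability. The copies then differ only by a rotation through at most $\omega+o(1)$. With probability tending to one, at least $c\tau/\varepsilon^2$ further refreshments occur before time $t$. They add to $\theta_t$ an independent term with a unimodal density bounded by $C/\sqrt\tau$, which proves (24).

### 5.3. Mixing time of the overrelaxed sweep

The lower bound in (22) is (d). For the upper bound, we show that flips lock the dipole to the rotating direction for long enough to randomize its angle.

In the coordinates $(\rho,\alpha\bmod2\pi)$, the algorithm is a homogeneous chain $K$: a move followed by $\alpha\to\alpha+\delta$. As $\delta\asymp\varepsilon$, it suffices to prove that

$$K^{3n}(\mathbf x,\cdot)\ge c\,\delta\,\mu\qquad\text{for all }\mathbf x, \tag{26}$$

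where $n=\lceil C_0/\delta\rceil$ and $C_0$ is a large constant. Doeblin's argument then gives $d(3nj)\le(1-c\delta)^j$, and so $t_{\rm mix}\le C/\delta^2$.

Two facts about the choice of moves will be used. Any stretch of $O(1/\delta)$ steps contains only flips with probability at least $c$. Also with probability at least $c$, the next heat-bath move comes after an even number of flips smaller than $1/\delta$.

*Traps.* Label a point of $\Gamma_0$ by $(\psi^-,\psi)$, where

$$\eta\cos\psi^-=\rho\cos(\alpha-\delta),\qquad\eta\cos\psi=\rho\cos\alpha.$$

The labels specify the lines through the point in the previous and the current direction, and so determine the point. A flip step maps $\alpha$ to $\delta-\alpha$ and exchanges the two labels. A heat-bath step maps $(\psi^-,\psi)$ to $(\psi,\psi')$, with $\psi'$ drawn from (7).

We call the point *trapped* if both labels are below $\psi_c$, and likewise in the other cap. Under flips, a trapped point has period two in these coordinates, so that $\theta$ advances by $2\delta$ every two steps. An untrapped point remains untrapped under flips and spends at most one step in each cap.

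Let $Z\subset\Gamma_0$ be the set of points with both labels in $J$. It is invariant under flip steps. In the labels, $\mu$ has the density

$$\frac{\eta^2\sin\psi^-\sin\psi}{\pi\varepsilon^2\sin\delta}\asymp\frac1\delta\qquad\text{on }J\times J.$$

Hence $\mu(Z)\asymp\delta$, and $\mu_Z:=\mu(\cdot\,|Z)$ has a density of order $\delta^{-2}$.

*Step 1: entering the trap.* We show that

$$K^n(\mathbf x,Z)\ge c\,\delta\qquad\text{for all }\mathbf x. \tag{27}$$

Suppose first that $\mathbf x$ is trapped. The density (7) increases with $\psi'$, so a heat-bath step raises $\psi$ by at least $\delta/2$ with probability at least $1/4$. At most $40$ such steps, separated by even numbers of flips, release the point. This happens within $O(1/\delta)$ steps with probability at least $c$.

By (15), $O(1/\delta)$ flips bring any untrapped point to a step at which $\lambda$ turns non-negative in $\Sigma_{-1}$. There $\alpha=-\pi/2+O(\delta)$, and by (13) the point remains in this side for at least $1/\delta$ further steps. Describe its position on the segment by

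$$\xi=\frac{|s|-a}{b-a},\qquad q=\max(\xi,1-\xi).$$

With probability at least $c$, a heat-bath move occurs during these steps and the first such move yields $q\le0.54$. We then require flips until the point leaves $\Sigma_{-1}$, and we check that it cannot skip the cap.

A flip leaves $q$ unchanged. An increment of the direction leaves unchanged the quantity

$$\frac{\rho^2-1}{\varepsilon^2}=\frac{s^2-a^2}{b^2-a^2}=\xi\,(1-w+w\xi),\qquad w:=\frac{b-a}{b+a}=\frac{\varepsilon^2}{(a+b)^2}.$$

As $\lambda$ increases in $[0,1]$, $w$ increases in $(0,1]$. At fixed $\rho$,

$$\left|\frac{d\xi}{dw}\right|=\frac{\xi(1-\xi)}{1-w+2w\xi}\le\frac q2,$$

because the denominator is at least $\min(1,2\xi)\ge2(1-q)$. Throughout the approach, we thus have $q\le0.54\,e^{1/2}<0.9$, so that

$$|s|\ge\xi b>\varepsilon/10\ge\delta.$$

By (14), the point enters $\Gamma_0$, with $\psi\in J$. By (8), the next step is a heat-bath step into $Z$ with probability at least $\delta/4$. Flips then keep the point in $Z$ until time $n$. All other requirements had probability at least $c$, which proves (27).

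*Step 2: equilibration in the trap.* Start at $\mathbf z\in Z$. With probability at least $c$, the next $n$ steps contain exactly two heat-bath moves, separated by an even number of flips. By (8), the two new labels have joint density at least $1/(16\delta^2)$ on $J\times J$. The remaining flips only exchange them. Hence

$$K^n(\mathbf z,\cdot)\ge c\,\mu_Z\qquad(\mathbf z\in Z). \tag{28}$$

*Step 3: leaving the trap.* The move $(1-\delta)F_\phi+\delta P_\phi$ is self-adjoint and commutes with $\alpha\to-\alpha$. The mirror map $R:\alpha\to\delta-\alpha$ therefore satisfies $RKR=K^*$. It also preserves $\mu$ and $Z$. By (27), the density of $\mu_ZK^n$ with respect to $\mu$ is

$$\frac{(K^*)^n(\mathbf x,Z)}{\mu(Z)}=\frac{K^n(R\mathbf x,Z)}{\mu(Z)}\ge c. \tag{29}$$

Composing (27), (28) and (29) gives (26), and hence (22).

## 6. Conclusion

For the stiff dipole, the slow direction sweep of [5] mixes $8/5$ times faster than random directions, and no heat-bath schedule escapes the order $\varepsilon^{-3}$. Its persistent rotations do not change the exponent because they become rarer as they become longer. A long excursion turns the dipole by an angle of order $\varepsilon^2/\delta$, but occurs only once in about $\varepsilon/\delta^2$ steps, so that $\delta$ cancels from the diffusion constant.

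Overrelaxation removes the random walk that ends an excursion. The dipole can then follow a sweep with $\delta\asymp\varepsilon$ through an angle of order one. This lowers the mixing time from order $(\eta-1)^{-3/2}$ to order $(\eta-1)^{-1}$.

Two gaps remain within the model. The best speedup of a heat-bath schedule is only located between $8/5$ and about $2.7$, and a logarithm separates (22) from the universal bound (e). Our lower bounds do not cover algorithms that choose directions from the configuration, such as reflective, forward or Newtonian ECMC [6]. The flip satisfies global balance in any system with hard constraints and bounded accessible segments, but its efficiency for many interacting dipoles is an open question.
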